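\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the breakdown of the conformal entanglement spectrum after quenches to the three-state Potts critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal field theory (CFT) predicts that the low-lying entanglement spectrum after a quench to a critical point is that of a boundary CFT. Simulations led Robertson, Surace and Tagliacozzo to conjecture that this fails for the three-state Potts chain, although it holds for the Ising chain. We derive a mechanism for such a failure. We compute the first-order effect of a bulk operator of dimension $\Delta$ on the entanglement gaps at all times. The correction to the gap ratios behaves as $\sin(\pi\Delta/2)\,t^{3-\Delta}$, so it grows for irrelevant operators with $\Delta<3$. The Potts chain has one, with $\Delta=14/5$, and the Ising chain has none. We obtain the Potts amplitudes in closed form. The drift is also present for the cooled initial states that were thought to restore the CFT spectrum. When higher orders are estimated by power counting, the same calculation gives the whole crossover: the gaps close as $t^{-4/5}$, and the ratios $5/2$, $3$, $4$ flow to $65/32$, $9/5$, $(2792\pm36\sqrt{79})/845$.
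\end{abstract}
\maketitle

\section{Introduction}

Few analytical tools reach the long-time dynamics of interacting quantum systems, and conformal field theory is one of them \cite{CC}. After a global quench to a critical point, it predicts that the entanglement gaps of a half line close as $1/t$, with ratios fixed by the operator content of a boundary CFT \cite{CT,WRL}. Free chains, including the Ising chain, behave in this way \cite{DAT,STT}.

Robertson, Surace and Tagliacozzo tested the prediction in the three-state Potts chain \cite{RST}. Starting from gapped ground states, they found deviations that no extrapolation removed, and they conjectured that the CFT spectrum is never reached. Starting from a cooled product state they found agreement, and concluded that in this case the CFT does hold at long times. They left open the cause of the deviations, their time dependence and the nature of the limiting spectrum.

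Several related calculations exist. At equilibrium, irrelevant operators give decaying corrections to entanglement entropies \cite{unusual} and to energy levels. The latter were studied for the Potts chain in Refs.~\cite{Reinicke,Liu}. Cardy analysed quenches from deformed boundary states, as well as deformations of the Hamiltonian built from the stress tensor \cite{Cardy}. More recent work gives the post-quench entanglement Hamiltonian of free fermions \cite{RRC}, the extensive parts of R\'enyi entropies and entanglement cumulants in integrable models \cite{SD}, and finite-time corrections to Loschmidt echoes \cite{echo}. To our knowledge, none of these determines the individual low-lying entanglement levels in a perturbed interacting CFT after a quench.

Here we compute those levels to first order in a bulk perturbation. The perturbation acts throughout the past light cone of the entangling point, which has area $t^2$. An operator of dimension $\Delta$ therefore shifts the gaps by $t^{2-\Delta}$, with a coefficient that we find exactly. This dominates the conformal spacing $1/t$ whenever $\Delta<3$. For the Potts model we diagonalise the resulting operator on the low-lying levels, and find that the ratios move away from their CFT values as $t^{1/5}$. We also show that the symmetry-allowed deformations of the initial state give only decaying corrections.

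The results have two different standings. Those of Secs.~\ref{eq}--\ref{init} are explicit calculations in first-order conformal perturbation theory. The crossover to infinite time in Sec.~\ref{long} also uses a power-counting estimate of the higher orders, which is not a proof. Throughout, we describe the chain by its effective field theory, and we do not claim a theorem about the lattice model.

\section{Definitions and the conformal description of the quench}

We take $A$ to be half of an infinite system and set the velocity to one. Let $\epsilon_j$ be the eigenvalues of $\mathcal H_A=-(2\pi)^{-1}\ln\rho_A$, and let
\begin{equation}
r_j=\frac{\epsilon_j-\epsilon_0}{\epsilon_1-\epsilon_0}.
\end{equation}
We label each level by the conformal state from which it originates, even if levels later cross. The initial state is $e^{-\beta H/4}\ket b$, where $\ket b$ is a conformal boundary state. More general states are treated in Sec.~\ref{init}. The Hamiltonian is
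\begin{equation}\label{H}
H=H_{\rm CFT}+g\int dx\,X(x),
\end{equation}
where $X$ is a scalar primary of dimension $\Delta=2h>2$.

We use the geometry of Cardy and Tonni \cite{CT}. At Euclidean time $\tau$, $\rho_A$ is a path integral on the strip $|{\rm Im}\,z|<\beta/4$, cut along $A$. A small disc of radius $a$ is removed around $z=i\tau$, and a conformal boundary condition is imposed on its rim. The map
\begin{equation}\label{map}
w=-\sigma+i\theta=\ln\frac{i\sinh[\pi(z-i\tau)/\beta]}{\cosh[\pi(z+i\tau)/\beta]}
\end{equation}
sends this region to the annulus $0<\sigma<W$, $\theta\sim\theta+2\pi$, with $\ket b$ at $\sigma=0$. After the continuation $\tau\to it$,
\begin{equation}
W=\ln\frac{\beta\cosh u}{\pi a},\qquad u=\frac{2\pi t}{\beta}.
\end{equation}
It is convenient to use the length $\ell=\beta W/2\pi$, which equals $t+O(1)$. At $g=0$ the gaps are $\epsilon_j-\epsilon_0=\beta(h_j-h_0)/2\ell$, where $h_j$ are the eigenvalues of $L_0$ in the boundary CFT. We call the corresponding ratios $r_j^0$.

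For $g\ne0$ the coupling on the annulus depends on position. The partition function on the $n$-sheeted cover is $\Tr U^n$, where
\begin{equation}\label{U}
U=\mathcal T_\theta\exp\left\{-\int_0^{2\pi}\!d\theta\left[\frac{\pi}{W}\Big(L_0-\frac c{24}\Big)+g\int_0^W\!d\sigma\,\Big|\frac{dw}{dz}\Big|^{\Delta-2}X(\sigma)\right]\right\}.
\end{equation}
This holds for every $n$, so $\rho_A$ and $U$ have the same spectrum up to normalisation.

\section{The three-state Potts chain and its perturbed CFT}

The chain is
\begin{equation}
H=-J\sum_i(\sigma_i\sigma_{i+1}^\dagger+\sigma_i^\dagger\sigma_{i+1})-f\sum_i(\tau_i+\tau_i^\dagger),
\end{equation}
where $\sigma_i$ and $\tau_i$ are the $\mathbb Z_3$ clock and shift matrices. At $f=J$ it has velocity $3\sqrt3J/2$ and central charge $c=4/5$, with Kac weights $h_{r,n}=[(6r-5n)^2-1]/120$. For quenches from the disordered phase both rims of the annulus carry the free boundary condition \cite{Lauchli,RST}. The space of states is then \cite{AOS}
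\begin{equation}\label{space}
V_0\oplus V_{2/3}\oplus V_{2/3}\oplus V_3,
\end{equation}
where the Virasoro modules have weights $h_{1,n}$ with $n=1,3,3,5$. Hence $r_j^0=3h_j/2$.

The leading correction to the critical Hamiltonian is the field $X$ with $h=h_{3,1}=7/5$, so that $\Delta=14/5$. Let $X$ have a unit-normalised two-point function, and write its expectation value at distance $y$ from a free boundary as $B(2y)^{-\Delta}$. In lattice units,
\begin{equation}\label{gB}
g=0.009237(7),\qquad B=\sqrt{\sin(2\pi/5)/\sin(\pi/5)}.
\end{equation}
These are Eqs.~(55) and (56) of Ref.~\cite{Liu}, where they are checked against the ground-state energy of the open chain. Apart from numerical estimates, we use only $gB>0$.

By the method of images, $X$ is a product of two chiral fields $\phi$ of weight $h$, which fuse as $\phi\times\phi=1+\phi$. The weight $7/5$ does not occur in (\ref{space}), so only the identity channel contributes. On a strip of width $\pi$, with transverse coordinate $y$ and longitudinal coordinate $\vartheta$, we therefore have
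\begin{equation}\label{Phi}
X=\frac{B\,\Phi}{(2\sin y)^{\Delta}},\qquad
\Phi=(z_1-z_2)^{\Delta}\phi(z_1)\phi(z_2)=\sum_{m\in\mathbb Z}\Phi_m(y)e^{-m\vartheta}.
\end{equation}
Here $z_{1,2}=e^{\vartheta\pm iy}$, and $\Phi\to1$ as $y\to0$. The mode $\Phi_m$ acts within each module of (\ref{space}) and lowers $L_0$ by $m$. Since $\phi$ is primary,
\begin{equation}\label{comm}
[L_k,\Phi_m]=\big[\sin ky\,\partial_y-(m+k)\cos ky+\Delta(k\cos ky-\cot y\,\sin ky)\big]\Phi_{m+k}.
\end{equation}

In the critical Ising chain, by comparison, spin-flip symmetry and self-duality allow only corrections from the identity family. They start at dimension four.

\section{Analytical results}

\subsection{Results at equilibrium}\label{eq}

We will need the first-order shifts of the energy gaps of an open chain. By (\ref{Phi}), for length $L$ they are
\begin{equation}\label{dE}
\delta E_j(L)=-\frac{56}{3}\,gB\mathcal N\Big(\frac\pi L\Big)^{9/5}\gamma_j,
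\qquad \mathcal N=\frac{\pi\,\Gamma(-9/5)}{\Gamma(-2/5)^2}\approx0.7226,
\end{equation}
where $\gamma_j$ are the eigenvalues of
\begin{equation}\label{G}
G=\frac{3}{56\,\mathcal N}\int_0^\pi dy\,\frac{1-\Phi_0(y)}{(2\sin y)^{14/5}}.
\end{equation}
This operator commutes with $L_0$ and annihilates the vacuum. The prefactor is chosen so that $\gamma_1=1$.

The matrix elements of $\Phi_0$ will turn out to be polynomials in $\xi=-4\sin^2y$. Euler's beta integral gives
\begin{equation}\label{mom}
\frac1{\mathcal N}\int_0^\pi\frac{\xi^k\,dy}{(2\sin y)^{14/5}}=(-4)^k\frac{(-9/10)_k}{(-2/5)_k}
=-9,\ 6,\ -\frac{33}2,\ \frac{693}{13}\qquad(k=1,2,3,4),
\end{equation}
where $(x)_k$ is the rising factorial.

Consider first a primary state $\ket j$ of weight $j=h_{1,n}$, and let $F=\bra j\Phi_0\ket j$. The level-three null vector of $\phi$ gives a third-order Fuchsian equation for $F$ \cite{BPZ}. This equation is symmetric under $z_1\leftrightarrow z_2$, so it can be written in the variable $s=\sin^2y$, with singular points $0$, $1$ and $\infty$.

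At $s=0$ the exponents are $h_{r,1}/2$ for $r=1,3,5$, namely $0$, $7/10$ and $13/5$. At infinity they are $h_{r,n}-h_{1,n}-h$ for $r=3,1,-1$, namely $1-n$, $-7/5$ and $n-7/5$. At $s=1$ they are $0$, $1/2$ and $1$ with no logarithms, because $y=\pi/2$ is an ordinary point. These data characterise the hypergeometric equation \cite{BH}. The identity channel is the solution analytic at $s=0$:
\begin{equation}
F={}_3F_2\Big(1-n,-\tfrac75,n-\tfrac75;\tfrac3{10},-\tfrac85;\sin^2y\Big).
\end{equation}
The series terminates. For the three primaries in (\ref{space}),
\begin{equation}\label{F}
F_0=1,\qquad F_{2/3}=1+\tfrac73\xi+\tfrac7{18}\xi^2,\qquad
F_3=1+\tfrac{21}2\xi+\tfrac{483}{52}\xi^2+\tfrac{147}{26}\xi^3+\tfrac{21}{26}\xi^4.
\end{equation}
The linear terms agree with the stress-tensor term of the operator product expansion, $\Phi_0=1+(\Delta/c)L_0\,\xi+O(\xi^2)$.

Descendants follow by commuting the $L_k$ through $\Phi_0$ with (\ref{comm}). By induction, every matrix element of $\Phi_m$ is a polynomial in $\cos y$ of parity $(-1)^m$, so
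\begin{equation}\label{refl}
\Phi_m(\pi-y)=(-1)^m\Phi_m(y).
\end{equation}
At the first two levels, with expectation values taken in $\ket j$, one finds
\begin{equation}\label{desc}
\begin{aligned}
\langle L_1\Phi_0L_{-1}\rangle&=(2j+C)F, &
\langle L_1^2\Phi_0L_{-1}^2\rangle&=\big[4j(2j+1)+(8j+2)C+C^2\big]F,\\
\langle L_2\Phi_0L_{-1}^2\rangle&=(6j+SD)F,\quad &
\langle L_2\Phi_0L_{-2}\rangle&=(4j+c/2+SR)F.
\end{aligned}
\end{equation}
The differential operators are $C=\sin^2y\,\partial_y^2$, $D=C+\sin2y\,\partial_y$, $R=\sin2y\,\partial_y-2\Delta\sin^2y$ and $S=R-2\cos2y$. On powers of $\xi$ they act as
\begin{equation}
\begin{aligned}
C\xi^k&=2k(2k-1)\xi^k+k^2\xi^{k+1},\quad & D\xi^k&=2k(2k+1)\xi^k+k(k+1)\xi^{k+1},\\
R\xi^k&=4k\,\xi^k+(k+\tfrac75)\xi^{k+1}, & S\xi^k&=(4k-2)\xi^k+(k+\tfrac25)\xi^{k+1}.
\end{aligned}
\end{equation}

For the normalised state $L_{-2}\ket0$ this gives
\begin{equation}\label{FT}
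F_T=1+7\xi+\tfrac{49}{10}\xi^2,\qquad \gamma=\tfrac3{56}\big(63-\tfrac{147}5\big)=\tfrac95.
\end{equation}
The first identity in (\ref{desc}) holds for any quasi-primary state, so $L_{-3}\ket0$ has the polynomial $(1+C/4)F_T$. In the module $V_{2/3}$ we need
\begin{equation}
CF=\tfrac{14}3\xi+7\xi^2+\tfrac{14}9\xi^3,\quad
DF=14\xi+\tfrac{112}9\xi^2+\tfrac73\xi^3,\quad
RF=\tfrac{161}{15}\xi+\tfrac{392}{45}\xi^2+\tfrac{119}{90}\xi^3.
\end{equation}
In the basis $L_{-1}^2\ket{2/3}$, $L_{-2}\ket{2/3}$, the matrix elements of $G-1$ and the Gram matrix are, respectively,
\begin{equation}\label{mat}
\frac6{13}\begin{pmatrix}236/9&82/5\\82/5&983/75\end{pmatrix},\qquad
\begin{pmatrix}56/9&4\\4&46/15\end{pmatrix}.
\end{equation}
Writing $\gamma=1+6\nu/13$, the characteristic equation is $260\nu^2-2596\nu+6305=0$. Table~\ref{tab} collects the results for all excited levels with $h_j\le3$. In particular, $G$ is not proportional to $L_0$.

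\begin{table}[h]
\caption{Conformal ratios $r_j^0$ and eigenvalues $\gamma_j$ of $G$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccl}
State & Degeneracy & $r_j^0$ & $\gamma_j$\\ \hline
$\ket{2/3}$ & 2 & $1$ & $1$\\
$L_{-1}\ket{2/3}$ & 2 & $5/2$ & $65/32\approx2.03$\\
$L_{-2}\ket0$ & 1 & $3$ & $9/5$\\
$[L_{-1}^2-\frac2{15}(2-\sqrt{79})L_{-2}]\ket{2/3}$ & 2 & $4$ & $(2792-36\sqrt{79})/845\approx2.93$\\
$[L_{-1}^2-\frac2{15}(2+\sqrt{79})L_{-2}]\ket{2/3}$ & 2 & $4$ & $(2792+36\sqrt{79})/845\approx3.68$\\
$L_{-3}\ket0$ & 1 & $9/2$ & $81/32\approx2.53$\\
$\ket3$ & 1 & $9/2$ & $25785/5408\approx4.77$
\end{tabular}
\end{ruledtabular}
\end{table}

There is an independent check of (\ref{mat}). The operator $G$ has the form of a dual non-local integral of motion of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}. It should therefore commute with their local charge, which is $L_0^2+2\sum_{k>0}L_{-k}L_k$ up to multiples of $L_0$ and $1$. The two vectors with $r_j^0=4$ in Table~\ref{tab} are indeed eigenvectors of that charge.

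Next we show that \emph{$G$ is strictly positive on every excited level}. Let $\psi$ be a unit eigenvector of $L_0$, and put $\zeta=z_2/z_1$, so that $\xi=\zeta+\zeta^{-1}-2$. The polynomial $F_\psi=\bra\psi\Phi_0\ket\psi$ has two expansions,
\begin{equation}\label{two}
F_\psi=1+\sum_{k\ge1}f_k(\zeta^k+\zeta^{-k}-2)=(1-\zeta)^{\Delta}\sum_{m\in\mathbb Z}n_m\zeta^{-m}.
\end{equation}
The second comes from inserting a complete set of states of the unitary module of weight $h_{3,n}$ between the two chiral fields. Thus $n_m=\|\phi_{m-h}\psi\|^2\ge0$, and $n_m$ vanishes for large positive $m$.

The Fourier coefficients of $(2\sin y)^{-\Delta}$, continued in $\Delta$, give
\begin{equation}
\frac1{\mathcal N}\int_0^\pi dy\,\frac{2-2\cos2ky}{(2\sin y)^{\Delta}}=2-2\frac{(h)_k}{(1-h)_k}.
\end{equation}
Comparing negative powers of $\zeta$ in (\ref{two}) expresses $f_k$ through the $n_m$ with $m\ge k$. It follows that $\bra\psi G\ket\psi=\frac3{56}\sum_{m\ge1}w_mn_m$, where
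\begin{equation}
\sum_m w_mq^m=2(1-q)^{\Delta}\Big[\frac1{1-q}-{}_2F_1(1,h;1-h;q)\Big]
=2(1-q)^{\Delta-1}-2\,{}_2F_1(-h,1-\Delta;1-h;q).
\end{equation}
The last step is Euler's transformation. Reading off the coefficients,
\begin{equation}
w_m=\frac{2\,(-9/5)_m}{(m-1)!\,(m-7/5)}.
\end{equation}
Numerator and denominator are both negative for $m=1$ and both positive for $m\ge2$. Hence $w_m>0$ and $G\ge0$. If $\bra\psi G\ket\psi=0$, all $n_m$ with $m\ge1$ vanish and $F_\psi=1$. The linear term of $F_\psi$ then forces $L_0\psi=0$.

\subsection{Results out of equilibrium}\label{out}

We return to (\ref{U}), for the moment in a general CFT. Let $\hat X(y)$ be the restriction of $X-\bra0X\ket0$ to one level on the strip of width $\pi$, where $\ket0$ is the lowest state. We assume that $\hat X$ is integrable on $(0,\pi)$. This is true for the Potts model, where $\hat X=O(y^{-4/5})$ at the ends. In other cases the endpoint singularities must first be removed by boundary counterterms.

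First-order degenerate perturbation theory for $U$ shows that the shifts of the gaps are the eigenvalues of
\begin{equation}\label{first}
\delta\epsilon=\frac{g}{2W}\Big(\frac\pi\ell\Big)^{\Delta-2}\int_0^\pi dy\,M\Big(\frac{Wy}\pi\Big)\hat X(y),
\qquad M(\sigma)=\int_0^{2\pi}d\theta\,Q^{p}.
\end{equation}
Here $p=h-1>0$ and $Q=(\beta/2\pi)^2|dw/dz|^2$. The problem is to continue $M$ to real time.

The map (\ref{map}) is a M\"obius transformation of $e^{2\pi z/\beta}$. It sends $z=\pm\infty$ to $e^w=e^{\pm i\varphi}$, with $\varphi=\pi/2-2\pi\tau/\beta$. Thus $2\pi z/\beta=\ln[(e^w-e^{-i\varphi})/(e^w-e^{i\varphi})]+{\rm const}$, and
\begin{equation}
Q=\frac{[\cosh\sigma-\cos(\theta-\varphi)][\cosh\sigma-\cos(\theta+\varphi)]}{\sin^2\varphi}.
\end{equation}
Put $\eta=-\cos\theta$, $\tau=it$ and $A_\pm=\sinh(\sigma\pm u)$. Then $Q=(A_+-i\eta)(A_-+i\eta)/\cosh^2u$, so
\begin{equation}\label{Mint}
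M(\sigma)=\frac2{\cosh^{2p}u}\int_{-1}^1\frac{d\eta}{\sqrt{1-\eta^2}}\,(A_+-i\eta)^p(A_-+i\eta)^p.
\end{equation}

For $u<\sigma$ the contour is the real segment, which passes between the branch points $-iA_+$ and $iA_-$. At $u=\sigma$ the second branch point crosses the real axis and pushes the contour down with it. The contour is not pinched for $\sigma>0$, since $A_+>|A_-|$.

For $u>\sigma$ the contour therefore consists of the real segment and a hairpin along $\eta=-i\sinh v$, with $0<v<u-\sigma$. On the hairpin $d\eta/\sqrt{1-\eta^2}=-i\,dv$. The last factor of (\ref{Mint}) has phase $e^{-i\pi p}$ on the way down and $e^{i\pi p}$ on the way up. Since $i(e^{i\pi p}-e^{-i\pi p})=2\sin\pi h$, we obtain
\begin{equation}\label{M}
M=M_0+4\sin(\pi h)\int_0^{\max(u-\sigma,0)}\!\!dv\,Y^p,\qquad
Y=\frac{[\sinh(u+\sigma)-\sinh v][\sinh(u-\sigma)-\sinh v]}{\cosh^2u}.
\end{equation}
Here $M_0$ is (\ref{Mint}) evaluated on the real segment with principal branches. Equations (\ref{first}) and (\ref{M}) give the first-order shifts at every time.

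Both terms are easy to estimate. On the real segment,
\begin{equation}
|Q|\le\frac{\cosh(\sigma+u)\cosh(\sigma-u)}{\cosh^2u}=1+\frac{\sinh^2\sigma}{\cosh^2u}\le1+\Big(\frac\beta{2\pi a}\Big)^2,
\end{equation}
where we used $\sigma\le W$. So $M_0$ is bounded uniformly in $\sigma$ and $t$. On the hairpin, write $v_0=u-\sigma$. Then
\begin{equation}
1\ge Y\ge\Big(1-\frac{\sinh v}{\sinh v_0}\Big)^2\Big(1-\frac{\cosh^2\sigma}{\cosh^2u}\Big)\ge1-2e^{v-v_0}-4e^{-2v_0}.
\end{equation}
As $1-Y^p\le\max(1,p)(1-Y)$, the integral in (\ref{M}) differs from $v_0$ by at most $3\max(1,p)$. Finally, $W-u$ is bounded. Therefore
\begin{equation}\label{Masym}
M(\sigma)=4\sin(\pi h)\,(W-\sigma)+O(1),
\end{equation}
uniformly in $0\le\sigma\le W$ and in $t$. Inserting this in (\ref{first}) gives our main result,
\begin{equation}\label{main}
\delta\epsilon=2g\sin\frac{\pi\Delta}2\,\Big(\frac\pi\ell\Big)^{\Delta-2}\int_0^\pi dy\,\Big(1-\frac y\pi\Big)\hat X(y)+O(g\,\ell^{1-\Delta}).
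\end{equation}
The weight $1-y/\pi$ is proportional to the width of the past light cone of the cut at time $ty/\pi$.

If $\hat X(\pi-y)=\hat X(y)$, the weight can be replaced by $1/2$. To first order in $g$ and at long times we then have
\begin{equation}\label{nice}
2\pi(\epsilon_j-\epsilon_0)=\beta\,E_j(\ell)+2\ell\,\sin\frac{\pi\Delta}2\;\delta E_j(\ell),
\end{equation}
where $E_j(\ell)$ is the conformal energy gap of an open chain of length $\ell$ and $\delta E_j(\ell)$ is its finite-size correction. The quench amplifies the equilibrium correction by a factor of order $\ell/\beta$. \emph{The ratios are thus corrected at order $g\,t^{3-\Delta}/\beta$, and the threshold for irrelevance is $\Delta=3$ rather than $\Delta=2$.}

The coefficient in (\ref{nice}) can be tested by continuing it to $\Delta=1$, which is a mass $m$ for the Ising fermion. With free boundaries the momenta obey $\tan k\ell=-k/m$, so $\delta E=m/k\ell$. Equation (\ref{nice}) then predicts single-particle levels $2\pi\epsilon_k=\beta k+2m/k$.

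For free fermions these levels are also given by $\ln[(1-N_k)/N_k]$, where $N_k$ is the mode occupation after the quench \cite{RRC}. For the cooled free boundary state the Bogoliubov transformation gives $N_k/(1-N_k)=e^{-\beta\omega}(\omega-m)/(\omega+m)$, with $\omega^2=k^2+m^2$. Hence $2\pi\epsilon_k=\beta k+2m/k+O(m^2)$, in agreement with (\ref{nice}).

For the Potts model, (\ref{refl}) shows that (\ref{nice}) applies. Using (\ref{dE}) and $\sin(7\pi/5)=-\sin(2\pi/5)$, we find
\begin{equation}\label{potts}
\epsilon_j-\epsilon_0=\frac\beta{3\ell}\big(r_j^0+\kappa\,\gamma_j\big),\qquad
\kappa=56\,\pi^{4/5}\sin\frac{2\pi}5\;gB\mathcal N\,\frac{\ell^{1/5}}\beta\approx1.13\,\frac{\ell^{1/5}}\beta.
\end{equation}
The omitted first-order terms are $O(g\,\ell^{-9/5})$, and the numerical value uses (\ref{gB}). The ratios are therefore $r_j=r_j^0+\kappa(\gamma_j-r_j^0)+\dots$. The first few are
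\begin{equation}\label{drift}
\frac52-\frac{15}{32}\kappa,\qquad 3-\frac65\kappa,\qquad 4-\frac{588\pm36\sqrt{79}}{845}\kappa.
\end{equation}
They move away from the CFT values as $t^{1/5}$, and the fourfold level at $4$ splits into two doublets. An extrapolation in powers of $1/t$ or $1/W$ cannot remove such a term. The Ising chain has no operator with $2<\Delta<3$, so this mechanism is absent there.

\subsection{The role of the initial state and the cooled protocol}\label{init}

Following Cardy \cite{Cardy}, we represent the ground state of a gapped Hamiltonian by adding irrelevant boundary terms $\lambda\int dx\,\mathcal O$ to $\ket b$. If $\mathcal O$ has dimension $d$, it appears in (\ref{U}) at $\sigma=0$ with weight $|dw/dz|^{d-1}$. The angular integral is again (\ref{Mint}), now with $p=(d-1)/2$. Equation (\ref{Masym}) becomes $M(0)=4\cos(\pi d/2)W+O(1)$, and
\begin{equation}\label{bdy}
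\delta\epsilon=2\lambda\cos\frac{\pi d}2\,\Big(\frac\pi\ell\Big)^{d-1}\hat{\mathcal O}+O(\lambda\,\ell^{-d}).
\end{equation}
The same factor $\cos(\pi d/2)$ appears in Cardy's generalised Gibbs ensemble \cite{Cardy}, which is a second check of the continuation. If $\mathcal O$ is a descendant, its transformation law also generates lower operators of the same family. Terms on the inner rim are not enhanced by $W$ and contribute at order $\ell^{-d}$.

A disordered Potts ground state is invariant under all permutations of the three spin values. This excludes the boundary fields of weight $2/3$, which carry $\mathbb Z_3$ charge. It also excludes the field of weight $3$, which is odd under charge conjugation. Only the identity family remains.

The stress tensor contributes a multiple of $L_0$ and cancels from the ratios. The next operator that is not a total derivative has $d=4$, and by (\ref{bdy}) it changes the ratios by $O(t^{-2})$. In this expansion, the details of the initial state are thus a transient.

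Conversely, (\ref{potts}) was derived for the state $e^{-\beta H/4}\ket b$, which is the cooled state of Ref.~\cite{RST}. Cooling reduces $\kappa$ through the factor $1/\beta$, but it does not stop its growth.

The finite-time formula shows how this can be hidden at short times. From (\ref{F}) and (\ref{FT}) we have $F_T-1-3(F_{2/3}-1)=\frac{56}{15}\xi^2$. Equation (\ref{first}) then gives, for the ratio $r_T$ of the level $L_{-2}\ket0$,
\begin{equation}
r_T-3=\frac{14\,gB}{5\pi}\Big(\frac\pi\ell\Big)^{4/5}\int_0^\pi dy\,M\Big(\frac{Wy}\pi\Big)(2\sin y)^{6/5}+O(g^2).
\end{equation}
At $t=0$ the function $M$ is positive. At long times the integral is negative, by (\ref{Masym}). The first-order correction therefore changes sign, and $r_T$ passes through its CFT value before drifting below it.

\subsection{Higher orders and the long-time spectrum}\label{long}

To use (\ref{potts}) when $\kappa$ is not small, we need to estimate the higher orders in $g$. We do this by power counting.

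Only the perturbation inside the past light cone of the cut affects the spectrum, since the rest of the evolution acts on one side of the cut at a time. The term of order $g^k$ is then an integral of $2k$ chiral fields over null coordinates in an interval of length $2\ell$, with $\beta$ as a short-distance cutoff. For $\ell\gg\beta$ we group the fields into clusters of size $\beta$. We replace each cluster by its operator product expansion, which contains only the families of $1$ and $\phi$. An operator of weight $d$ gives $\ell^{1-d}$ if its cluster can slide along the interval, and $\ell^{-d}$ if the cluster is pinned to an end.

Positive powers of $\ell$ can come only from sliding identities. Suppose such a cluster contains fields whose partners lie far from it and from each other. The earliest or latest of these fields is then integrated along a whole null line while acting on the vacuum, which gives zero. The remaining sliding identities either multiply $\rho_A$ by a number or renormalise the action.

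A lone $\phi$ cannot appear, because it does not map (\ref{space}) into itself. The largest terms that distinguish between levels are therefore two sliding $\phi$'s, of order $\ell^{-4/5}$, and one sliding stress tensor, of order $\ell^{-1}$. All others are $O(\ell^{-6/5})$.

The term with two $\phi$'s does not mix different levels. In the variables of (\ref{Phi}) the light cone is the triangle $\vartheta=i\chi$, $|\chi|<\pi-y$. A mode with $m\ne0$ contributes
\begin{equation}
\int_0^\pi dy\,\frac{\Phi_m(y)}{(2\sin y)^{\Delta}}\,\frac{2\sin m(\pi-y)}m=0,
\end{equation}
because the integrand is odd under $y\to\pi-y$, by (\ref{refl}). Only $G$ survives.

According to this counting, the higher orders merely renormalise the two coefficients in
\begin{equation}\label{K}
\mathcal H_A={\rm const}+\frac\beta{3\ell}\Big(\frac32L_0+\kappa\,G\Big)+O(\ell^{-6/5}).
\end{equation}
The renormalisation disappears in the limit $g\to0$, $t\to\infty$ at fixed $\kappa$. Since $G$ commutes with $L_0$, Eq.~(\ref{K}) is diagonal for every $\kappa$, and
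\begin{equation}\label{cross}
r_j=\frac{r_j^0+\kappa\,\gamma_j}{1+\kappa}.
\end{equation}
Because $G\ge0$ and $\kappa>0$, the vacuum remains the lowest level throughout. As $t\to\infty$ the gaps close as $t^{-4/5}$ and $r_j\to\gamma_j$, independently of $\beta$. The last column of Table~\ref{tab} is then the long-time limit of the listed ratios. We have not excluded that higher levels eventually cross some of them.

\emph{For no $\kappa\in(0,\infty]$ is (\ref{cross}) the spectrum of a rational boundary CFT.} To see this, put $\mu=\kappa/(1+\kappa)\in(0,1]$. The level $L_{-1}\ket{2/3}$ has ratio $5/2-15\mu/32$. The two doublets that start at $4$ are separated by $72\sqrt{79}\,\mu/845$. These two numbers cannot both be rational, whereas all ratios of gaps in a rational CFT are. The argument does not depend on the order of the levels, and it excludes every choice of conformal boundary conditions for the Potts model.

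\section{Discussion}

We have found the following. (i) A bulk operator shifts the entanglement gaps after a quench according to (\ref{main}), so its effect on the ratios grows when $\Delta<3$. (ii) The Potts chain contains such an operator, and its ratios drift as in (\ref{drift}), also for cooled initial states. (iii) Subject to the power counting of Sec.~\ref{long}, the drift ends in the spectrum of the non-local operator $G$.

These results support the conjecture of Ref.~\cite{RST} and make it quantitative. They also imply that the agreement found there for the cooled protocol is confined to a window of times, which by (\ref{potts}) scales as $\beta^5$. The two explanations proposed in that work were generalised thermalisation and a crossover to a neighbouring critical line. Neither is needed to produce a growing deviation.

We do not claim a fit to the existing simulations. The lower doublet that starts at $4$ passes through the value $3.5$ reported in Ref.~\cite{RST} at $\kappa\approx0.87$. At the times simulated, however, the bounded part of $M$ and the $d=4$ term in (\ref{bdy}) need not be small, and the latter splits the same level. A cleaner test would compare different drifts at later times. For example, (\ref{drift}) predicts that the shifts of the ratios $5/2$ and $3$ are in the proportion $25:64$, whatever the values of $g$ and $\beta$.

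Two further limitations should be kept in mind. We have treated a half line, which corresponds to the regime of linear entropy growth and not to the saturated regime of a finite block. Also, lattice dispersion broadens the light cone \cite{Cardy}, and we have not resummed this effect. Equation (\ref{cross}) should therefore be applied to the chain only when $\beta$ is large compared with the lattice spacing.

The criterion extends beyond the Potts model. In the unitary minimal model with $c=1-6/[m(m+1)]$, the field $\phi_{3,1}$ has $\Delta=2+4/m$. The Potts value $m=5$ is the first for which this is below $3$. In the gapless XXZ chain the umklapp operator has $\Delta<3$ when the anisotropy exceeds $1/2$. We expect the same drift in both families.

\end{document}
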